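\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Gen}{\mathcal G}
\newcommand{\oa}{{\mathcal O}_A}
\newcommand{\uoa}{\widetilde{\mathcal O}_A}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\rowa}{R_A}
\newcommand{\urowa}{\tilde R_A}
\newcommand{\zrow}{\mathfrak R}
\newcommand{\zrowa}{{\mathfrak R}_A}
\newcommand{\zurowa}{\tilde{\mathfrak R}_A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ima}{\operatorname{Im}}

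\begin{document}

\title[A short computation of $K_*(\oa)$]
{A short computation of the $K$-theory of Cuntz-Krieger algebras
for infinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the formulas of Exel and Laca for the $K$-groups of $\oa$,
with $A$ an arbitrary $0$-$1$ matrix, from the basic properties of
$K$-theory and one explicit homotopy.
\end{abstract}

\maketitle

\section*{Introduction}

For an $n\times n$ matrix $A$ of zeros and ones, the $K$-groups of the
algebra $\oa$ of \cite{cun-kri} were found by Cuntz \cite{cun2}: $K_0$ is
the co-kernel, and $K_1$ the kernel, of $I-A^t$ acting on $\Z^n$. Exel and
Laca defined $\oa$ for matrices over an arbitrary index set $\Gen$ in
\cite{infinoa}. They proved in \cite[Theorem 4.5]{el} that Cuntz's
description remains valid if one reads $I-A^t$ as a map
\[
 (I-A^t):\textstyle\bigoplus_{\Gen}\Z\to\zrowa ,
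\]
where $\zrowa$ is the ring of functions on $\Gen$ generated by the rows of
$I$ and of $A$.

The proofs of this theorem known to us all pass through an exact sequence
for crossed products or for Cuntz-Pimsner algebras. The original one
realizes $\oa$ as a crossed product by a partial action of a free group,
applies McClanahan's sequence \cite{mac}, and then reduces the resulting map
to $I-A^t$. Raeburn and Szyma\'nski \cite{rs} approximate $\oa$ by algebras
of finite graphs with sinks, which they treat by means of the gauge action
and the dual Pimsner-Voiculescu sequence. The most direct route has been to
realize $\oa$ as a Cuntz-Pimsner algebra, as in \cite{szy}, or as the algebra
of a topological graph, as in \cite{kmst}, and to invoke the sequence of
Pimsner \cite{pim} or Katsura \cite{kat}. The work then lies in the theorem
that a Toeplitz-Pimsner algebra has the $K$-theory of its coefficient
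algebra, which is proved on the Fock module.

Here we give a complete proof that needs no crossed products, gauge actions,
Hilbert modules or $KK$-theory, and no structure theorem for $\oa$. We keep
two ideas of Cuntz \cite{cun-ann,cun-bott} and Pimsner \cite{pim}, namely the
passage to a Toeplitz algebra and the use of a rotation. The simplification
is that the Fock module can be dropped. Any Hilbert space representation in
which the generators have nonzero defect will serve in its place, and adding
a rank-one term to each generator produces the inverse map on $K$-theory.
This is done in Proposition~\ref{free}, in which the matrix plays no part.
The rest is a short verification, and $I-A^t$ appears directly as a map in
the six-term sequence of the Toeplitz extension.

\section{Preliminaries.}\label{prelim}

Fix a nonempty set $\Gen$, of any cardinality, and a $0$-$1$ matrix
$A=\{A(i,j)\}_{i,j\in\Gen}$. For finite $X,Y\subset\Gen$ and $j\in\Gen$ put
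\[
 A(X,Y,j):=\prod_{x\in X}A(x,j)\prod_{y\in Y}(1-A(y,j)).
\]
Following \cite{infinoa}, we write $\uoa$ for the universal unital
$C^*$-algebra generated by partial isometries $S_i$, $i\in\Gen$, whose
projections $P_i=S_iS_i^*$ and $Q_i=S_i^*S_i$ satisfy
\begin{enumerate}
\item[(i)] $Q_iQ_j=Q_jQ_i$,
\item[(ii)] $P_iP_j=0$ for $i\ne j$,
\item[(iii)] $Q_iP_j=A(i,j)P_j$, and
\item[(iv)] $\prod_{x\in X}Q_x\prod_{y\in Y}(1-Q_y)=\sum_{j}A(X,Y,j)P_j$
for all finite $X$ and $Y$ such that $A(X,Y,\cdot)$ has finite support.
\end{enumerate}
The algebra $\oa$ is $C^*(\{S_i:i\in\Gen\})\subset\uoa$. It is customary to
exclude identically zero rows, but we shall not need to.

Homomorphisms preserve adjoints and need not be unital, ideals are closed,
and tensor products are spatial. From $K$-theory we use homotopy invariance,
continuity under direct limits, the six-term sequence of an extension, and
the following textbook facts, see \cite{bla}.
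\begin{enumerate}
\item[(K1)] If two homomorphisms $\alpha,\beta:C\to D$ have orthogonal
ranges, then $(\alpha+\beta)_*=\alpha_*+\beta_*$.
\item[(K2)] If $e$ is a rank-one projection on a Hilbert space $H$, then
$c\mapsto e\otimes c$ induces an isomorphism
$K_*(C)\to K_*(\KK(H)\otimes C)$.
\item[(K3)] If $H$ is infinite dimensional, then $K_*(B(H))=0$.
\end{enumerate}

\section{$K$-theory for freely adjoined partial isometries.}\label{freesec}

In this section $R$ is any $C^*$-algebra, and $p_i$ and $q_i$, for
$i\in\Gen$, are any projections in $R$ with $p_i\neq0$. Let $\TT$ be the
universal $C^*$-algebra generated by the range of a homomorphism
$\iota:R\to\TT$ and by elements $t_i$ such that
\begin{equation}\label{toeplitz}
 t_i^*t_i=\iota(q_i)\qquad\text{and}\qquad \iota(p_i)\,t_i=t_i,
 \qquad i\in\Gen .
\end{equation}
It exists because the relations force the $t_i$ to be partial isometries.

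\begin{proposition}\label{free}
The map $\iota$ is injective, $t_it_i^*\ne\iota(p_i)$ for every $i$, and
$\iota_*:K_*(R)\to K_*(\TT)$ is an isomorphism.
\end{proposition}

\begin{proof}
Represent $R$ faithfully on a Hilbert space $H_0$, and let $L$ be an infinite
dimensional Hilbert space with $\dim L\ge\dim H_0$. Let $\pi$ be the
representation of $R$ on $H=\C\eta\oplus(H_0\otimes L)$ that annihilates the
unit vector $\eta$ and is the amplification of the given one on
$H_0\otimes L$. Each $\pi(p_i)H$ has the same infinite dimension as $H$. We
may therefore choose a unit vector $\xi_i\in\pi(p_i)H$, and a partial
isometry $V_i$ with initial space $\pi(q_i)H$ and range contained in
$\pi(p_i)H\ominus\C\xi_i$. The relations \eqref{toeplitz} hold for these
operators, so $\pi$ extends to $\TT$ with $\pi(t_i)=V_i$. This proves the
first two assertions, and from now on we regard $R$ as a subalgebra of $\TT$.

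Let $e$ be the projection onto $\C\eta$, and let $w_i$ be the rank-one
partial isometry taking $\eta$ to $\xi_i$. Then $e\,\pi(\TT)=\pi(\TT)\,e=0$
and
\begin{equation}\label{rankone}
 w_i^*w_i=e,\qquad \pi(p_i)w_i=w_i,\qquad
 V_i^*w_i=V_i^*e=ew_i=0 .
\end{equation}

Let $\TT^+$ be $\TT$ with a new unit adjoined. For $C=R$ and for $C=\TT$ set
\[
 E_C:=B(H)\otimes1+\KK(H)\otimes C\ \subset\ B(H)\otimes\TT^+ .
\]
This is a $C^*$-algebra, being the sum of a $C^*$-subalgebra and an ideal of
$B(H)\otimes(C+\C1)$, and the character $\TT^+\to\C$ with kernel $\TT$ gives
an exact sequence
\[
 0\to\KK(H)\otimes C\to E_C\to B(H)\to0 .
\]
By (K2) and (K3), the map $\kappa_C:C\to E_C$, $c\mapsto e\otimes c$, induces
an isomorphism on $K$-theory. The map $\sigma:\TT\to E_R\subset E_\TT$,
$x\mapsto\pi(x)\otimes1$, factors through $B(H)$ and so induces zero. Its
range is orthogonal to that of $\kappa_\TT$.

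For $s\in[0,1]$ we define a homomorphism $\varphi_s:\TT\to E_\TT$ by
\begin{equation}\label{homotopy}
\begin{aligned}
 \varphi_s(r)&=\pi(r)\otimes1+e\otimes r,\qquad r\in R,\\
 \varphi_s(t_i)&=V_i\otimes1+\sqrt{1-s^2}\;w_i\otimes q_i+s\;e\otimes t_i .
\end{aligned}
\end{equation}
To see that it exists, note that the first line is a homomorphism on $R$. By
\eqref{rankone} the three summands of $\varphi_s(t_i)$ have orthogonal
ranges, so
\[
 \varphi_s(t_i)^*\varphi_s(t_i)
 =\pi(q_i)\otimes1+(1-s^2)\,e\otimes q_i+s^2\,e\otimes q_i=\varphi_s(q_i).
\]
Left multiplication by $\pi(p_i)\otimes1$ fixes the first two summands and
kills the third, while left multiplication by $e\otimes p_i$ does the
opposite. Hence $\varphi_s(p_i)\varphi_s(t_i)=\varphi_s(t_i)$, and
\eqref{toeplitz} is verified. The path $s\mapsto\varphi_s(x)$ is norm
continuous for each generator $x$, hence for every $x\in\TT$.

At one end we have $\varphi_1=\sigma+\kappa_\TT$. At the other, $\varphi_0$
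maps the generators into $E_R$, so $\varphi_0=\jmath\circ\Phi$ for a
homomorphism $\Phi:\TT\to E_R$, where $\jmath:E_R\to E_\TT$ is the inclusion.
Moreover $\Phi\circ\iota=\sigma\circ\iota+\kappa_R$. By (K1) and homotopy
invariance,
\[
 \Phi_*\circ\iota_*=(\kappa_R)_*\qquad\text{and}\qquad
 \jmath_*\circ\Phi_*=(\kappa_\TT)_* .
\]
The first equation shows that $\Phi_*$ is surjective and the second that it
is injective. Thus $\iota_*=\Phi_*^{-1}\circ(\kappa_R)_*$ is an isomorphism.
\end{proof}

\begin{remark}
The rotation in \eqref{homotopy} is modelled on those of
\cite{cun-ann,cun-bott} and \cite[Theorem 4.4]{pim}; see also
\cite[\S8]{kat}, and \cite{cm} for an algebraic version. In the case we shall
use, the statement of Proposition~\ref{free} is an instance of Pimsner's
theorem. What we have not found in the literature is the use of the arbitrary
scalar representation $\pi\otimes1$ in place of the Fock module. It is this
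that turns the Kasparov product in Pimsner's argument into composition with
the inclusion $\jmath$. A related idea is Thomsen's use of absorbing
representations for amalgamated free products \cite{tho}.
\end{remark}

\section{The $C^*$-algebra generated by the rows of $I$ and $A$.}

The objects and the two facts of this section come from
\cite[\S\S3--4]{el}, cf.\ \cite[\S2]{kmst}. We prove both facts in full. The
argument with characters in Proposition~\ref{present} is a shortened form of
the one in \cite{el}.

\begin{definition}
For $i\in\Gen$ let $\delta_i\in\ell^\infty(\Gen)$ be the characteristic
function of $\{i\}$, and let $\rho_i\in\ell^\infty(\Gen)$ be given by
$\rho_i(j)=A(i,j)$. We write $\rowa$ for the $C^*$-algebra, and $\zrowa$ for
the ring, generated by all the $\delta_i$ and $\rho_i$. Including the
constant function $\one$ among the generators gives $\urowa$ and $\zurowa$.
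\end{definition}

To handle both versions at once, we let $(R,\zrow,\OO)$ stand from now on for
either $(\rowa,\zrowa,\oa)$ or $(\urowa,\zurowa,\uoa)$.

\begin{proposition}\label{krow}
We have $K_1(R)=0$, and there is an isomorphism $K_0(R)\cong\zrow$ that takes
the class of each generating projection to that projection.
\end{proposition}

\begin{proof}
Let $F$ be a finite set of generating projections. The nonzero products
\[
 \prod_{f\in X}f\prod_{f\in F\setminus X}(\one-f),
 \qquad\emptyset\ne X\subset F,
\]
are mutually orthogonal projections in the ring generated by $F$, and each
element of $F$ is a sum of some of them. They therefore form a $\Z$-basis of
that ring and a $\C$-basis of $C^*(F)$. So $K_1(C^*(F))=0$, and $[p]\mapsto p$,
for projections $p\in C^*(F)$, identifies $K_0(C^*(F))$ with the ring. These
identifications respect inclusions, and we pass to the limit over $F$.
\end{proof}

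\begin{proposition}\label{present}
There is a homomorphism $\psi:R\to\OO$ with
\[
 \psi(\delta_i)=S_iS_i^*\qquad\text{and}\qquad\psi(\rho_i)=S_i^*S_i,
 \qquad i\in\Gen,
\]
and $\OO$ is the universal $C^*$-algebra generated by the range of a
homomorphism $\psi$ on $R$ and by elements $S_i$ subject to these relations.
\end{proposition}

\begin{proof}
By (i)--(iii) the algebra $C^*(\{1,P_i,Q_i:i\in\Gen\})$ is commutative. Let
$\chi$ be one of its characters and let $F\subset\Gen$ be finite. We claim
that there is $j\in\Gen$ with
\[
 \chi(P_i)=\delta_i(j)\quad\text{and}\quad\chi(Q_i)=\rho_i(j)
 \qquad\text{for all }i\in F.
\]
If $\chi(P_j)=1$ for some $j\in\Gen$, this $j$ will do, by (ii) and (iii).
Otherwise $\chi$ vanishes on every $P_j$. Put $X=\{i\in F:\chi(Q_i)=1\}$ and
$Y=F\setminus X$. The support of $A(X,Y,\cdot)$ is infinite, or else applying
$\chi$ to (iv) would give $1=0$. Any $j$ in this support and outside $F$
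proves the claim.

It follows that $\|g(P,Q)\|\le\|g(\delta,\rho)\|_\infty$ for every polynomial
$g$ in finitely many of the variables, constant terms allowed. Hence
$\delta_i\mapsto P_i$, $\rho_i\mapsto Q_i$ extends to a unital homomorphism
$\psi:\urowa\to\uoa$. It maps $R$ into $\OO$, and $\psi(R)$ and the $S_i$
generate $\OO$.

Now let $D$ be a $C^*$-algebra generated by the range of a homomorphism
$\theta:R\to D$ and by elements $v_i$ with $v_iv_i^*=\theta(\delta_i)$ and
$v_i^*v_i=\theta(\rho_i)$. If $\one\in R$, then $\theta(\one)$ is a unit for
$D$, since $v_i=\theta(\delta_i)v_i\theta(\rho_i)$. If $\one\notin R$, adjoin
a unit to $D$ and extend $\theta$ unitally. In either case $\theta$ is now a
unital homomorphism on $\urowa$. The functions $\delta_i$ and $\rho_i$
satisfy (i)--(iv), hence so do their images. Thus $S_i\mapsto v_i$ extends to
a unital homomorphism on $\uoa$. This homomorphism maps $\OO$ into $D$, and
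its composition with $\psi$ is $\theta$, as one sees on the generators.
\end{proof}

\section{The Toeplitz extension and the map $(I-A^t)$.}

We identify $\bigoplus_\Gen\Z$ with the group of finitely supported integer
valued functions on $\Gen$, which has the $\delta_i$ as a basis.

\begin{theorem}[Exel and Laca]\label{main}
Let $A$ be a $0$-$1$ matrix over a set $\Gen$, and let
$(I-A^t):\bigoplus_\Gen\Z\to\zrowa$ be the group homomorphism with
$(I-A^t)\delta_i=\delta_i-\rho_i$. Then
\begin{enumerate}
\item[(a)] $K_0(\oa)\cong\zrowa/\ima(I-A^t)$, with $[P_i]$ and $[Q_i]$
corresponding to the classes of $\delta_i$ and $\rho_i$, and
\item[(b)] $K_1(\oa)\cong\ker(I-A^t)$.
\end{enumerate}
The same holds with $\uoa$ and $\zurowa$ in place of $\oa$ and $\zrowa$.
\end{theorem}

\begin{proof}
Form the algebra $\TT\supset R$ of Section~\ref{freesec} with $p_i=\delta_i$
and $q_i=\rho_i$. Propositions \ref{free} and \ref{krow} give
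$K_0(\TT)\cong\zrow$ and $K_1(\TT)=0$, and show that the projections
\[
 d_i:=\delta_i-t_it_i^*
\]
are nonzero. Let $J$ be the ideal they generate. The quotient $\TT/J$ has the
presentation given in Proposition~\ref{present}, so there is an exact
sequence
\[
 0\to J\to\TT\to\OO\to0
\]
in which $t_i$ goes to $S_i$. By Lemma~\ref{ideal} below, $K_1(J)=0$ and
$K_0(J)$ is free abelian with basis $\{[d_i]:i\in\Gen\}$. In $K_0(\TT)$ we
have
\[
 [d_i]=[\delta_i]-[t_it_i^*]=[\delta_i]-[t_i^*t_i]=[\delta_i]-[\rho_i].
\]
The six-term sequence of the extension is therefore
\[
 0\longrightarrow K_1(\OO)\longrightarrow{\textstyle\bigoplus_\Gen\Z}
 \xrightarrow{\ I-A^t\ }\zrow\longrightarrow K_0(\OO)\longrightarrow0,
\]
where $\delta_i,\rho_i\in\zrow$ are sent to $[P_i],[Q_i]\in K_0(\OO)$. This
proves the theorem, once we have the following lemma.
\end{proof}

\begin{lemma}\label{ideal}
The ideal $J$ is a direct sum of ideals $J_i$, $i\in\Gen$, where $J_i$ is
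isomorphic to the compact operators on a Hilbert space and contains $d_i$ as
a rank-one projection. In particular, $K_1(J)=0$ and the $[d_i]$ form a basis
of $K_0(J)$.
\end{lemma}

\begin{proof}
We have $t_i=\delta_it_i$, $d_i=\delta_id_i$ and $t_i^*d_i=0$, and also
$f\delta_i=f(i)\delta_i$ for $f\in R$. Hence, for all $i,k\in\Gen$,
\[
 ft_i=f(i)t_i,\qquad fd_i=f(i)d_i,\qquad
 t_i^*t_k=\delta_i(k)\rho_i,\qquad t_i^*d_k=0 .
\]
So for fixed $k$ the linear span of the elements $t_{i_1}\cdots t_{i_n}d_k$,
$n\ge0$, is invariant under left multiplication by $R$, by the $t_i$ and by
the $t_i^*$. It is thus dense in $\TT d_k$. Left multiplication by $d_i$
kills all these elements with $n\ge1$, whence
\[
 d_i\TT d_i=\C d_i\qquad\text{and}\qquad d_i\TT d_k=0\quad\text{for }i\ne k.
\]

By the second equation, the ideals $J_i$ generated by the individual $d_i$
are mutually orthogonal, and $J$ is their direct sum. By the first, the
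formula $y^*x=\langle x,y\rangle d_i$ makes the closed subspace $\TT d_i$
into a Hilbert space, whose norm is the norm of $\TT$. Choose an orthonormal
basis $\{u_\alpha\}$ containing $d_i$. The products $u_\alpha u_\beta^*$ are
matrix units, $d_i$ is one of the diagonal ones, and their closed span is
that of $(\TT d_i)(\TT d_i)^*$, which is $J_i$. The last assertion follows
from (K2) and continuity.
\end{proof}

\section{An example.}

We close with a matrix that is neither row-finite nor an edge matrix.

\begin{example}
Let $\Gen$ be infinite, and let $A(i,j)=1$ exactly when $i\ne j$. Then
$\rho_i=\one-\delta_i$, so the $\delta_i$ together with $\one$ form a basis
of $\zrowa$, and $(I-A^t)\delta_i=2\delta_i-\one$. These elements are
linearly independent, which gives $K_1(\oa)=0$. Now fix $k\in\Gen$. The
co-kernel is generated by $\delta_k$ and the differences $\delta_i-\delta_k$,
subject only to the relations $2(\delta_i-\delta_k)=0$. Therefore
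\[
 K_0(\oa)\cong\Z\oplus\textstyle\bigoplus_{i\ne k}\Z/2\Z .
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
MSRI Publications 5, Cambridge Univ. Press, 1998.

\bibitem{cm} G. Corti\~nas and D. Montero, \emph{Algebraic bivariant
$K$-theory and Leavitt path algebras}, arXiv:1806.09204.

\bibitem{cun2} J. Cuntz, \emph{A class of $C^*$-algebras and topological
Markov chains II: reducible chains and the Ext-functor for $C^*$-algebras},
Invent. Math. \textbf{63} (1981), 25--40.

\bibitem{cun-ann} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras},
Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{cun-bott} J. Cuntz, \emph{$K$-theory and $C^*$-algebras}, in:
Algebraic $K$-theory, number theory, geometry and analysis, Lecture Notes in
Math. 1046, Springer, 1984, 55--79.

\bibitem{cun-kri} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras
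and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{infinoa} R. Exel and M. Laca, \emph{Cuntz-Krieger algebras for
infinite matrices}, J. Reine Angew. Math. \textbf{512} (1999), 119--172.

\bibitem{el} R. Exel and M. Laca, \emph{The $K$-theory of Cuntz-Krieger
algebras for infinite matrices}, $K$-Theory \textbf{19} (2000), 251--268;
arXiv:math/9811094.

\bibitem{kat} T. Katsura, \emph{On $C^*$-algebras associated with
$C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{kmst} T. Katsura, P. S. Muhly, A. Sims and M. Tomforde,
\emph{Ultragraph $C^*$-algebras via topological quivers}, Studia Math.
\textbf{187} (2008), 137--155; arXiv:math/0611318.

\bibitem{mac} K. McClanahan, \emph{$K$-theory for partial crossed products by
discrete groups}, J. Funct. Anal. \textbf{130} (1995), 77--117.

\bibitem{pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing
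both Cuntz-Krieger algebras and crossed products by $\Z$}, in: Free
probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997,
189--212.

\bibitem{rs} I. Raeburn and W. Szyma\'nski, \emph{Cuntz-Krieger algebras of
infinite graphs and matrices}, Trans. Amer. Math. Soc. \textbf{356} (2004),
39--59.

\bibitem{szy} W. Szyma\'nski, \emph{Bimodules for Cuntz-Krieger algebras of
infinite matrices}, Bull. Austral. Math. Soc. \textbf{62} (2000), 87--94.

\bibitem{tho} K. Thomsen, \emph{On the $KK$-theory and the $E$-theory of
amalgamated free products of $C^*$-algebras}, J. Funct. Anal. \textbf{201}
(2003), 30--56.

\end{thebibliography}

\end{document}
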